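\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hp}{\hat\pi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{A first integral of motion for spinning relativistic stars\\ in binary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equilibrium models of relativistic binaries rely on a first integral of the Euler equation. It is exact for synchronized and irrotational stars, whereas only approximate versions have been used for spinning stars. We derive from the Carter-Lichnerowicz equation an exact first integral for spinning stars. It requires a single Killing vector and holds for any strength of the gravitational field and of the tide. It contains the two classical integrals and shows precisely when Tichy's approximate integral can be made exact. We then prove that the resulting equations have a locally unique solution, in a bounded subsonic region, for every metric close to an axisymmetric one, provided that the spin lies outside the inertial wave band. For non-resonant self-bound stars, the free surface is treated to all orders in the tide.
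\end{abstract}

\section{Introduction}

Three kinds of internal motion are considered for a neutron star on a circular orbit: (i) synchronized rotation, (ii) irrotational flow, and (iii) spin at a rate unrelated to the orbital one. In each case the spacetime is modelled as invariant under a helical Killing vector $\xi$. The relativistic Bernoulli theorem states that $h\,\xi\cdot u$ is conserved along each fluid line, $h$ being the enthalpy per baryon and $u$ the 4-velocity. In cases (i) and (ii) this quantity is constant throughout the star, which is what makes the computation of equilibria possible. Gourgoulhon (2006) derives both facts from the Carter-Lichnerowicz equation, together with Lichnerowicz's (1955) criterion for $h\,\xi\cdot u$ to be a global constant.

This criterion fails in case (iii). Marronetti \& Shapiro (2003) and Baumgarte \& Shapiro (2009) proposed schemes for spinning stars that do not enforce the full Euler equation. Tichy (2011) obtained an approximate first integral by prescribing the rotational part of the momentum and neglecting some of its derivatives; see also Dietrich et al.\ (2015) and Tsokaros et al.\ (2018). His formalism is the one in current use (e.g.\ Kuan 2026). To our knowledge, no exact first integral has been given for this case.

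We show here that one exists. In the corotating frame, the streamlines of a spinning star are closed. Let $2\pi/|\omega|$ be their period and $2\pi\ell$ the circulation around them. For an isentropic fluid we obtain
\be \label{e:intro}
 h\,\xi\cdot u+\omega\ell=\mathrm{const}
\ee
when $\omega$ is uniform, together with the corresponding law for differential spin and non-uniform entropy. Cases (i) and (ii) are $\omega=0$ and $\ell=0$. The new term combines the Bernoulli theorem with Kelvin's circulation, and it does not come from a second Killing vector. As in Gourgoulhon (2006), the Einstein equation is not used.

In Sec.~\ref{s:sym} we reduce the equation of motion by the symmetry and explain why the streamlines close. The first integral is derived in Sec.~\ref{s:int}, where it is compared with Tichy's formalism and with the Riemann ellipsoids. In Sec.~\ref{s:exist} we prove that flows obeying (\ref{e:intro}) exist in spacetimes that have no symmetry other than $\xi$.

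\section{Flows with a single symmetry} \label{s:sym}

\subsection{Equation of motion in the corotating frame}

We set $c=1$ and consider a simple perfect fluid of baryon density $n$, temperature $T$ and entropy per baryon $\bar s$. Its momentum 1-form is $\pi=h\,\underline u$, where $\underline u$ is the metric dual of $u$, and its vorticity 2-form is $w=\dd\pi$. The equations of motion are (Lichnerowicz 1967; Carter 1979)
\be \label{e:CL}
 u\cdot w=T\,\dd\bar s,\qquad u(\bar s)=0,\qquad \nabla\cdot(nu)=0 .
\ee
A dot between a vector and a form denotes contraction on the first slot, and $u(f)$ is the derivative of $f$ along $u$. Fields are smooth unless stated otherwise.

Let the metric $g$ and the fluid be invariant under $\xi$. We choose coordinates $(t,x^i)$ on $\R\times\Sigma$ with $\xi=\partial_t$ and with spacelike slices $t=\mathrm{const}$, and we write
\be
 u=\frac1z(\xi+V),\qquad \pi=-E\,\dd t+\hp .
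\ee
Here $z=1/u^t$ is the redshift factor and $E=-h\,\xi\cdot u$ is the Bernoulli function. The vector field $V$ and the 1-form $\hp$ live on $\Sigma$. We call the integral curves of $V$ \emph{streamlines}. The normalization $\pi(u)=-h$ reads
\be \label{e:E}
 E=hz+\hp(V).
\ee
Since $w=\dd t\wedge\dd E+\dd\hp$, the system (\ref{e:CL}) is equivalent to $V(\bar s)=0$ and
\be \label{e:red}
 \boxed{\dd E+V\cdot\dd\hp=zT\,\dd\bar s},\qquad \Lie_V\nu=0,
\ee
where $\nu=(n/z)\sqrt{-g}\,\dd^3x$ is the baryon number 3-form. Indeed the $\dd t$ component of (\ref{e:CL}) is the Bernoulli theorem $V(E)=0$, which follows by applying (\ref{e:red}) to $V$.

\subsection{Closed streamlines} \label{s:closed}

Consider an isentropic star occupying a compact oriented region $\B\subset\Sigma$. Let $V$, $\hp$ and $E$ be smooth up to $\partial\B$, with $V$ tangent to $\partial\B$. The form $\nu$ is continuous on $\B$ and positive inside; it may vanish on $\partial\B$.

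By (\ref{e:red}), $E$ is constant along vortex lines. In a spinning star these lines run through to the surface, and hence so do the level sets of $E$. Let $S$ be a component of a level set that meets $\partial\B$, at a regular value of both $E$ and $E|_{\partial\B}$. By Sard's theorem, almost every value is regular.

On $S$, Eq.~(\ref{e:red}) shows that $V$ has no zero. As $V$ is tangent to $S$ and to its non-empty boundary, $S$ is an annulus. Next,
\[
 \dd E\wedge\dd\hp=-\tfrac12\,V\cdot(\dd\hp\wedge\dd\hp)=0,
\]
so that $\dd\hp=\dd E\wedge\alpha$ near $S$ for some 1-form $\alpha$. Equation (\ref{e:red}) gives $\alpha(V)=1$, and $\dd\dd\hp=0$ shows that $\alpha$ is closed on $S$.

The flow of $V$ preserves the finite measure $\nu/\dd E$ on $S$, which is positive on open sets. Recurrent points are therefore dense, and by the Poincar\'e-Bendixson theorem they lie on closed streamlines. A closed streamline cannot bound a disk, since $V$ has no zero. It is thus homologous, up to sign, to a boundary circle $c$, and its period is $P=|\oint_c\alpha|$. The flow at time $P$ fixes a dense set, so it is the identity of $S$. The hypotheses on $S$ are open, and $P$ is a smooth function of $E$, being the period of the boundary circles. We have established that

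\medskip\noindent\emph{on every regular Bernoulli surface that reaches the surface of the star, all the streamlines are closed and have the same period, which varies smoothly from one such surface to the next.}
\medskip

This is the annular case of Arnold's (1966) structure theorem for incompressible flows, adapted to (\ref{e:red}) and to a density that may vanish at the boundary.

\subsection{Averaging along the streamlines}

Accordingly, we call a flow, isentropic or not, \emph{periodic} on a connected region $\U\subset\Sigma$ if
\be
 V=\omega\,\eta ,
\ee
where $\eta$ generates an action $(\Phi_\vartheta)_{\vartheta\in\R/2\pi\mathbb Z}$ of the circle on $\U$, and the function $\omega$ is nowhere zero and constant on the orbits. The action may have fixed points, which form the spin axis. It is not assumed to preserve the metric.

The \emph{mean} of a tensor field $Q$ is
\be
 \av Q=\frac1{2\pi}\int_0^{2\pi}\Phi_\vartheta^*Q\,d\vartheta .
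\ee
This operation commutes with $\dd$, with contraction by $\eta$, and with multiplication by invariant functions. An integration by parts shows that $\Lie_\eta$ is invertible on fields of zero mean, with
\be \label{e:inv}
 \Lie_\eta^{-1}Q=\frac1{2\pi}\int_0^{2\pi}\vartheta\,\Phi_\vartheta^*Q\,d\vartheta .
\ee
We define
\be
 \sigma:=\av{\hp},\qquad \ell:=\sigma(\eta)=\frac1{2\pi}\oint\hp,\qquad \bar\mu:=\av{hz}.
\ee
Thus $2\pi\ell$ is Kelvin's circulation around a streamline, and $\bar\mu$ is the integral of $h$ over proper time during one period, divided by that period. Since $\Lie_\eta\sigma=0$, the Cartan identity gives
\be \label{e:sigma}
 \eta\cdot\dd\sigma=-\dd\ell,\qquad \Lie_V\sigma=\ell\,\dd\omega .
\ee

\section{First integral of motion} \label{s:int}

\subsection{Derivation} \label{s:deriv}

Consider a periodic flow with $V(\bar s)=0$. If it obeys the Euler equation (\ref{e:red}), then $E$ is invariant under $\eta$. Taking the mean of (\ref{e:red}) and using (\ref{e:sigma}), we get
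\be \label{e:A}
 \boxed{\dd E=\omega\,\dd\ell+\av{zT}\,\dd\bar s}.
\ee
What remains of (\ref{e:red}) after subtracting (\ref{e:A}) is
\be \label{e:rest}
 \omega\,\eta\cdot\dd(\hp-\sigma)=\big(zT-\av{zT}\big)\,\dd\bar s .
\ee
Let $\Psi$ and $\theta$ be the functions of zero mean defined, through (\ref{e:inv}), by
\be \label{e:Psi}
 \eta(\Psi)=\hp(\eta)-\ell,\qquad V(\theta)=zT-\av{zT}.
\ee
By the Cartan identity, (\ref{e:rest}) is equivalent to $\Lie_\eta(\hp-\sigma-\dd\Psi-\theta\,\dd\bar s)=0$. The form in parentheses has zero mean, so this is in turn equivalent to
\be \label{e:B}
 \boxed{\hp=\dd\Psi+\theta\,\dd\bar s+\sigma}.
\ee
Conversely, (\ref{e:A}) and (\ref{e:rest}) add up to (\ref{e:red}). Finally, (\ref{e:E}) and (\ref{e:Psi}) give $hz+V(\Psi)=E-\omega\ell$. The right-hand side is invariant under $\eta$, so both sides equal their mean:
\be \label{e:mu}
 hz+V(\Psi)=E-\omega\ell=\bar\mu .
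\ee
Inserting this in (\ref{e:A}), we arrive at the following result.

\medskip\noindent\textbf{Theorem 1.} \emph{For a periodic flow with $V(\bar s)=0$, the Euler equation is equivalent to the pair (\ref{e:A}), (\ref{e:B}). It implies (\ref{e:mu}) and}
\be \label{e:main}
 \boxed{\dd\bar\mu+\ell\,\dd\omega=\av{zT}\,\dd\bar s}.
\ee
\medskip

The exterior derivative of (\ref{e:main}) is $\dd\ell\wedge\dd\omega=\dd\av{zT}\wedge\dd\bar s$. For an isentropic fluid, $\ell$ is therefore locally a function of $\omega$ wherever $\dd\omega\neq0$. Given such a rotation law, the first integral is
\be \label{e:diff}
 \frac h{u^t}+V(\Psi)+\int^\omega\ell(\omega')\,d\omega'=\mathrm{const}.
\ee
When $\eta$ is a Killing vector of the spacetime and of the flow, $\Psi=0$ and (\ref{e:diff}) is the familiar first integral of differentially rotating stars (e.g.\ Gourgoulhon 2010). The Poincar\'e-Wavre theorem and its first integral thus survive the loss of axisymmetry.

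Relations between the Bernoulli function, the period and the circulation are classical for incompressible flows and magnetostatic equilibria (Kruskal \& Kulsrud 1958; Lortz 1970). Equation (\ref{e:A}) is their counterpart for a relativistic compressible fluid.

\subsection{Isentropic case: uniform spin} \label{s:unif}

From now on the fluid is isentropic. We say that a periodic flow is \emph{uniformly spinning} if $\omega$ is constant. Such a flow is in general neither rigid nor shear-free. For it, (\ref{e:main}) says that $\bar\mu$ is constant, i.e.
\be \label{e:first}
 \boxed{h\,\xi\cdot u+\omega\ell=-\bar\mu=\mathrm{const}}.
\ee
The rigid integral $h/u^t=\mathrm{const}$ is the limiting case $\omega=0$, and the irrotational integral $h\,\xi\cdot u=\mathrm{const}$ is the case $\ell=0$. In all three situations the constant quantity is the time average of $h/u^t$ along the fluid lines.

The classical integral cannot describe spin. By (\ref{e:A}), $E$ is constant only if $\ell$ is constant. Since $\ell$ vanishes on the spin axis, every streamline then has zero circulation.

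Equation (\ref{e:first}) can be solved for the enthalpy. Let $e:=-\xi\cdot u$, and assume $e>0$, as is the case when $\xi$ is timelike. Both $z$ and $e$ are algebraic functions of $g$ and $V$. Since $E=he$ is invariant under $\eta$, we have $\bar\mu=E\av{z/e}$, whence
\be \label{e:h}
 \boxed{h=\frac{\bar\mu}{e\,\av{z/e}}}.
\ee
Conversely, let $V=\omega\eta$ with $\omega$ constant, and define $h$ by (\ref{e:h}) for some constant $\bar\mu>0$. Then $E$ is invariant, and the mean of (\ref{e:E}) is $E-\omega\ell=\bar\mu$, so that (\ref{e:A}) holds. The remaining equation (\ref{e:rest}) holds if $\dd\hp=\dd\sigma$, and by (\ref{e:B}) only then. Hence

\medskip\noindent\emph{a uniformly spinning flow solves the equations of motion if and only if $h$ is given by (\ref{e:h}) and}
\be \label{e:system}
 \dd\hp=\av{\dd\hp},\qquad \Lie_V\nu=0 .
\ee

\subsection{Link with the constant rotational velocity formalism}

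Tichy (2011) writes $\hp=\dd\Psi'+\sigma'$, where $\sigma'$ is prescribed, usually as a rigid rotation of the coordinates. He obtains
\be \label{e:Tichy}
 h/u^t+V(\Psi')=\mathrm{const}.
\ee
Under helical symmetry his approximations amount to assuming $\Lie_V\sigma'=0$ (Tsokaros et al.\ 2018, Eq.~19). Indeed (\ref{e:E}) and the Cartan identity put the Euler equation in the form
\be \label{e:lie}
 \Lie_V\sigma'+\dd\big[hz+V(\Psi')\big]=0 .
\ee

Suppose that a periodic solution admits a splitting with $\Lie_V\sigma'=0$. Then (\ref{e:Tichy}) holds, its mean says that $\bar\mu$ is constant, and (\ref{e:main}) gives $\ell\,\dd\omega=0$. Conversely, if $\ell\,\dd\omega=0$, then (\ref{e:B}) and (\ref{e:sigma}) provide such a splitting. We have proved:

\medskip\noindent\textbf{Theorem 2.} \emph{An isentropic periodic solution admits a splitting for which Tichy's assumption is exact if and only if $\ell\,\dd\omega=0$, i.e.\ the spin is uniform wherever the circulation is non-zero. One may then take $\sigma'=\av{\hp}$.}
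\medskip

The form of the integral used in the existing codes can therefore be kept. The rotational part, however, has to be computed as a mean along the streamlines, and the quantity to be prescribed is the number $\omega$.

\subsection{Newtonian limit: Riemann ellipsoids}

Let $m_{\rm b}$ be the baryon mass, $H$ the specific enthalpy, $\phi$ the gravitational potential and $\vec\Omega$ the orbital angular velocity, directed along $x^3$. The inertial velocity is $\vec V+\vec\Omega\times\vec x$; let $C$ be its circulation around a streamline. Then $\ell=m_{\rm b}C/2\pi$, and (\ref{e:first}) becomes
\be
 H+\phi+\tfrac12|\vec V|^2-\tfrac12|\vec\Omega\times\vec x|^2-\frac{\omega C}{2\pi}=\mathrm{const}.
\ee
The spin rate in the inertial frame is $\Omega_{\rm s}=\Omega+\omega$.

The S-type Riemann ellipsoids (Chandrasekhar 1969) are uniformly spinning. They have $\vec V=\omega(-ax^2/b,\,bx^1/a,\,0)$, with uniform vorticity $\zeta=2\Omega+\omega(a/b+b/a)$, and one finds
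\be \label{e:Riem}
 \sigma=\tfrac12m_{\rm b}\zeta\,(x^1\dd x^2-x^2\dd x^1).
\ee
This is the usual prescription, which is thus exact for these ellipsoids.

It is exact only for very special flows. If $\sigma'$ has the form (\ref{e:Riem}) with a constant $\zeta\ne0$, then (\ref{e:lie}) requires $\Lie_V(\dd x^1\wedge\dd x^2)=0$. So $(V^1,V^2)$ is divergence-free and independent of $x^3$. The vorticity being vertical, $V^3$ depends locally on $x^3$ alone, and it vanishes when the streamlines are closed. The flow is then columnar, and the density is constant along the streamlines. The mean $\av{\hp}$ imposes no such restriction.

\section{Existence of uniformly spinning flows} \label{s:exist}

We now solve (\ref{e:h})--(\ref{e:system}) for an arbitrary small perturbation of an axisymmetric metric. The fluid first fills a fixed region, to whose boundary it is tangent. The free surface is considered in Sec.~\ref{s:free}.

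\subsection{Reference flow} \label{s:ref}

Let $\B$ be the closed unit ball, $R_\vartheta$ the rotations about the $x^3$ axis and $\eta_0$ their generator. Let $g_0$ be a smooth metric on $\R\times\B$, invariant under $\xi$ and $\eta_0$, with $\xi$ timelike. The reference flow is the rigid motion
\be
 V=\omega_0\eta_0,\qquad h=\bar\mu_0/z,\qquad \omega_0\neq0,
\ee
the Killing vector $\xi+\omega_0\eta_0$ being timelike. The equation of state $n(h)$ is smooth near the range of $h$, with $n>0$ and with squared sound speed $c_{\rm s}^2=d\ln h/d\ln n>0$.

Write $\xi=e(u+\vec v)$ with $\vec v$ orthogonal to $u$. Then $v=|\vec v|$ is the speed of the fluid relative to the corotating observers. Set also
\be
 \kappa:=\frac zh\Big(\tfrac12w_{\alpha\beta}w^{\alpha\beta}\Big)^{1/2}.
\ee
We assume that everywhere in $\B$
\be \label{e:hyp}
 \boxed{\kappa<|\omega_0|,\qquad \Big(1+\frac{\kappa}{|\omega_0|}\Big)v^2<c_{\rm s}^2}.
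\ee

In the Newtonian limit $\kappa=2|\Omega_{\rm s}|$, and the first condition is
\be
 -1<\Omega_{\rm s}/\Omega<1/3 .
\ee
It keeps every tidal frequency $m\omega_0$, $m\neq0$, outside the band of inertial waves. Given the first condition, the second one holds as soon as $2v^2\le c_{\rm s}^2$. Both are met, for instance, in the core of a static spherical background of any compactness, if $\Omega$ and $\Omega_{\rm s}/\Omega$ are small enough. A small deformation of $\B$ needs no separate treatment, since pulling it back to the ball only changes the metric.

\subsection{Lagrangian form of the equations}

We look for a diffeomorphism $X$ of $\B$ such that
\be
 V=X_*(\omega\eta_0).
\ee
All the streamlines are then closed with the same period, and $X^*$ turns the mean along them into the mean over the rotations $R_\vartheta$. A parametrization of this kind has been used for magnetostatic equilibria by G\'omez-Serrano et al.\ (2026).

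To respect the boundary, identify $\B$ stereographically with a closed hemisphere of the unit sphere of $\R^4$, on which the $R_\vartheta$ act linearly. Put
\be \label{e:X}
 X(x)=\sqrt{1-|Y(x)|^2}\;x+Y(x),
\ee
where $Y$ is a vector field on $\B$ tangent to $\partial\B$. If $Y$ is small in $C^1$, then $X$ is a diffeomorphism of $\B$. Components will refer to the Cartesian coordinates of the ball. We remove the relabelling freedom by requiring $\av Y=0$, as in the Lagrangian-mean theory of Andrews \& McIntyre (1978).

Fix an integer $k\ge3$. The Sobolev space $H^k(\B)$ embeds in $C^1$, and $H^{k-1}(\B)$ is an algebra. Define the Hilbert spaces
\begin{align*}
 \mathcal Y&=\{Y\in H^k:\ \Lie_{\eta_0}Y\in H^k,\ \av Y=0,\ Y\text{ tangent to }\partial\B\},\\
 \mathcal Z&=\{(\beta,f\,\dd^3x)\in H^{k-1}:\ \beta\text{ a closed 2-form},\ \av\beta=0,\ \av f=0\}.
\end{align*}
By (\ref{e:inv}), $\|\Lie_{\eta_0}Y\|_{H^k}$ may be taken as the norm of $\mathcal Y$.

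Since (\ref{e:X}) commutes with the rotations, $V\circ X=\omega\,\eta_0(X)$ is a smooth function of $x$, $Y$ and $\Lie_{\eta_0}Y$. It therefore lies in $H^k$. Define $h$ by (\ref{e:h}). The functions $\tilde\pi_i:=(hu_i)\circ X$ and $\tilde D:=(\sqrt{-g}\,n/z)\circ X$ then lie in $H^k$ too. The system (\ref{e:system}) becomes $F=(F_1,F_2)=0$, where
\begin{align}
 F_1&=\dd\tilde\pi_i\wedge\dd X^i-\av{\dd\tilde\pi_i\wedge\dd X^i},\\
 F_2&=X^*\Lie_V\nu=\omega\,\eta_0\big(\tilde D\det\partial X\big)\,\dd^3x .
\end{align}
The only second derivatives of $X$ that occur are first derivatives of $\eta_0(X)$, and these are in $H^{k-1}$. Hence $F$ takes its values in $\mathcal Z$, with no loss of derivatives.

The composition $(g,X)\mapsto g\circ X$ is of class $C^1$ from $C^{k+2}\times H^k$ to $H^k$. So $F$ is a $C^1$ function of $(Y,g,\omega,\bar\mu)$ near $(0,g_0,\omega_0,\bar\mu_0)$, where it vanishes. For a smooth family of smooth metrics, it is smooth in $Y$ and in the parameter. The equivalence stated in Sec.~\ref{s:unif} remains valid at this regularity, because after pull-back by $X$ it only uses the Cartan identity for the smooth field $\eta_0$.

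\subsection{Linearized equations} \label{s:lin}

Let us compute the derivative $F'$ with respect to $Y$ at the reference flow. We denote Eulerian variations by $\delta$, Lagrangian ones by $\Delta=\delta+\Lie_Y$, and the projection orthogonal to $u$ by $\perp$.

Every Lagrangian variation depends linearly on $Y$ and commutes with the rotations, so it has zero mean. By (\ref{e:h}), $E=\bar\mu/\av{z/e}$, and therefore $\Delta E=0$. Consequently the spacetime 1-form
\be
 b:=\delta\pi+Y\cdot w=-(\Delta E)\,\dd t+\delta\hp+Y\cdot\dd\hp
\ee
has no $\dd t$ component, and
\be \label{e:Fp}
 F_1'Y=\Delta(\dd\hp)=\dd b,\qquad
 F_2'Y=\partial_i\big[\sqrt{-g}\,\delta(nu^i)\big]\,\dd^3x .
\ee

We decompose all fields into azimuthal modes, $\Lie_{\eta_0}Y=imY$ with $m\ne0$. For such a mode
\[
 \delta V=[V,Y]=im\omega_0Y,\qquad \delta u=\frac{im\omega_0}{z}\,Y^\perp .
\]
Let $W$ be the antisymmetric endomorphism of the rest space $u^\perp$ that maps $Z$ to the metric dual of $(z/h)\,Z\cdot w$. Its eigenvalues are $0$ and $\pm i\kappa$. From $\delta\pi=\delta h\,\underline u+h\,\delta\underline u$ and $u\cdot w=0$ we get
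\be \label{e:bY}
 b(u)=-\delta h,\qquad b^\perp=\frac hz\,(im\omega_0+W)\,Y^\perp ,
\ee
where $b^\perp$ is regarded as a vector. By the first condition in (\ref{e:hyp}), the operator
\be
 Q_m:=\Big(1+\frac{W}{im\omega_0}\Big)^{-1}
\ee
exists and is Hermitian, with eigenvalues $1$ and $(1\pm\kappa/|m\omega_0|)^{-1}$. Thus $\delta u=Q_mb^\perp/h$. With $\delta n=n\,\delta h/(hc_{\rm s}^2)$, this gives
\be
 \delta(nu)=\frac nh\Big[Q_mb^\perp-\frac{b(u)}{c_{\rm s}^2}\,u\Big].
\ee
We may therefore write $\sqrt{-g}\,\delta(nu^i)=A_m^{ij}b_j$, where $A_m$ is the Hermitian matrix defined by
\be
 \bar b_i\,A_m^{ij}\,b_j=\sqrt{-g}\,\frac nh\Big[\bar b^\perp\cdot Q_mb^\perp-\frac{|b(u)|^2}{c_{\rm s}^2}\Big].
\ee

Now $b(\xi)=0$ implies $b(u)=-b^\perp\cdot\vec v$, so that $|b(u)|\le v|b^\perp|$. It follows that $b\mapsto b^\perp$ is an isomorphism, and that
\be \label{e:coer}
 \boxed{\bar b_i\,A_m^{ij}\,b_j\ \ge\ \sqrt{-g}\,\frac nh\Big[\frac1{1+\kappa/|\omega_0|}-\frac{v^2}{c_{\rm s}^2}\Big]\,|b^\perp|^2 }.
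\ee
By (\ref{e:hyp}), the matrices $A_m$ are positive definite uniformly on $\B$ and uniformly in $m$. They depend smoothly on $1/m\in[-1,1]$, so all their derivatives are bounded uniformly in $m$.

Equation (\ref{e:bY}) is a pointwise isomorphism between $b$ and $mY$, with the same uniform bounds. Finally, $V$ being tangent to the boundary, we have on $\partial\B$
\be \label{e:bc}
 x_iA_m^{ij}b_j=\sqrt{-g}\,\frac nz\,im\omega_0\,x_iY^i .
\ee

\subsection{Inversion}

Let $(\beta,f\,\dd^3x)\in\mathcal Z$. On a ball, a closed form of class $H^{k-1}$ has a primitive of class $H^k$, given by a bounded linear operator (Costabel \& McIntosh 2010). After subtracting its mean, we have $\beta=\dd a$ with $\av a=0$ and $\|a\|_{H^k}\le C\|\beta\|_{H^{k-1}}$.

By (\ref{e:Fp}) and (\ref{e:bc}), the mode $m$ of the equation $F'Y=(\beta,f\,\dd^3x)$, with $Y$ tangent to $\partial\B$, is equivalent to $b_m=a_m+\dd\psi_m$ together with
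\be \label{e:Neu}
 \partial_i\big[A_m^{ij}(\partial_j\psi_m+a_{m,j})\big]=f_m\ \text{ in }\B,\qquad
 x_iA_m^{ij}(\partial_j\psi_m+a_{m,j})=0\ \text{ on }\partial\B .
\ee
This Neumann problem is coercive by (\ref{e:coer}). It is also compatible, since $f_m$ has zero integral for $m\neq0$. The Lax-Milgram lemma and elliptic regularity up to the boundary (McLean 2000, Chap.~4) give a solution, unique up to a constant, with
\be
 \|\dd\psi_m\|_{H^k}\le C\big(\|a_m\|_{H^k}+\|f_m\|_{H^{k-1}}\big).
\ee
The constant $C$ is independent of $m$. As $A_m$ is axisymmetric, uniqueness implies that $\dd\psi_m$ is of mode $m$.

We recover $Y_m$ from (\ref{e:bY}), with $\|mY_m\|_{H^k}\le C\|b_m\|_{H^k}$. The rotations act unitarily on the Sobolev spaces, so that distinct modes are orthogonal. Hence $Y=\sum_mY_m$ converges in $\mathcal Y$. It is real when the data are real, and it solves the equation. If the data vanish, we may take $a=0$, and (\ref{e:Neu}) gives $b_m=0$ and $Y_m=0$ for all $m$. Therefore $F':\mathcal Y\to\mathcal Z$ is an isomorphism.

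\subsection{Existence and uniqueness theorem}

The implicit function theorem now provides, for each $(g,\omega,\bar\mu)$ near $(g_0,\omega_0,\bar\mu_0)$, a unique small $Y\in\mathcal Y$ with $F=0$. The velocity $V=\omega\,\eta_0(X)\circ X^{-1}$ is of class $H^k$ and depends continuously on the data.

It remains to check that every nearby uniformly spinning flow has the form (\ref{e:X}). Let $V$ be $H^k$-close to $\omega_0\eta_0$ and tangent to $\partial\B$, and let $V/\omega$ generate a circle action $\Phi_\vartheta$. Following Bochner's (1945) averaging argument, set on the hemisphere
\[
 G(y)=\frac{\tilde G(y)}{|\tilde G(y)|},\qquad
 \tilde G(y)=\frac1{2\pi}\int_0^{2\pi}R_{-\vartheta}\Phi_\vartheta(y)\,d\vartheta .
\]
Flows, composition and inversion are continuous in the $H^k$ topology (Ebin \& Marsden 1970). So $G$ is a diffeomorphism of $\B$ close to the identity, and it satisfies $G\circ\Phi_\vartheta=R_\vartheta\circ G$.

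Its inverse $X$ thus obeys $V=X_*(\omega\eta_0)$. The mean of $R_{-\vartheta}X(R_\vartheta x)$ is $\tilde G(X(x))$, which is parallel to $x$. Hence $Y=X-(x\cdot X)x$ has zero mean. It is small in $\mathcal Y$, because $X$ is $H^k$-close to the identity and $\eta_0(X)=(V/\omega)\circ X$ is $H^k$-close to $\eta_0$. If the flow solves the equations of motion with constant $\bar\mu$, then $F=0$ by Sec.~\ref{s:unif}, and $Y$ is the solution found above. We have proved:

\medskip\noindent\textbf{Theorem 3.} \emph{Let the reference flow of Sec.~\ref{s:ref} satisfy (\ref{e:hyp}), and let $k\ge3$. There is an $H^k$ neighbourhood $\mathcal V$ of $\omega_0\eta_0$ with the following property. For every $\xi$-invariant metric $g$ close enough to $g_0$ in $C^{k+2}$, and all $(\omega,\bar\mu)$ close enough to $(\omega_0,\bar\mu_0)$, there is exactly one uniformly spinning solution of the equations of motion with $V\in\mathcal V$ tangent to $\partial\B$, with rate $\omega$, and with $h\,\xi\cdot u+\omega\ell=-\bar\mu$.}
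\medskip

As for rigidly rotating stars, the solutions in a given metric and region depend on two numbers. If $\ell$ is not constant in the reference flow, then $E$ is not constant in the perturbed one. If moreover $g$ has no Killing vector besides the multiples of $\xi$, then none of the classical first integrals applies, whereas (\ref{e:first}) does.

The closest existence results known to us concern incompressible flows in flat space. Those of Lortz (1970) and Drivas et al.\ (2025) have closed streamlines and a reflection symmetry. The latter authors also use an $m$-fold symmetry, with $m$ large, to make the inverse of the transport operator small; the condition $\kappa<|\omega_0|$ plays that part here. G\'omez-Serrano et al.\ (2026) and Nilsson et al.\ (2026) dispense with the reflection by Nash-Moser iterations, respectively in solid tori and in periodic slabs. Theorem 3 requires no discrete symmetry.

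\subsection{Stars with a free surface} \label{s:free}

Consider self-bound matter, whose pressure vanishes at an enthalpy $h_*$ with $n(h_*)>0$. We continue the equation of state smoothly below $h_*$. Let the reference flow satisfy (\ref{e:hyp}), with $h>h_*$ inside $\B$, and with $h=h_*$ and $\partial_rh<0$ on $\partial\B$. Let $g_\lambda$ be a smooth family of $\xi$-invariant metrics near $\B$, starting from $g_0$. We assume that each of its Taylor coefficients in $\lambda$ contains finitely many azimuthal modes, as for a tide of finite multipole order.

For a function $\rho$ on the unit sphere, set
\[
 T_\rho(x)=\big[1+\chi(|x|)\,\rho(x/|x|)\big]\,x,
\]
where the cut-off $\chi$ vanishes near $0$ and equals $1$ near $1$. Theorem 3, applied to $T_\rho^*g_\lambda$ with $(\omega_0,\bar\mu_0)$ fixed, yields a flow in $T_\rho(\B)$. Let $\Lambda\rho$ be the derivative of $(h\circ X)|_{\partial\B}$ with respect to $\rho$, taken at $\lambda=0$ and $\rho=0$.

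If $\rho$ is axisymmetric, the flow stays rigid and $\Lambda\rho=\rho\,\partial_rh$. If $\rho$ is of mode $m\ne0$, the equations of Sec.~\ref{s:lin} apply to the total displacement, whose normal component on $\partial\B$ is $\rho$. Then $b=\dd\psi$, where $\psi$ solves (\ref{e:Neu}) with $a=f=0$ and with the boundary datum (\ref{e:bc}). From $\Delta h=-b(u)+Y(h)$ we obtain
\be \label{e:Lambda}
 \Lambda\rho=\rho\,\partial_rh-\frac{im\omega_0}{z}\,\psi\big|_{\partial\B}.
\ee
The last term is one derivative smoother than $\rho$. On each mode, $\Lambda$ is therefore an invertible operator plus a compact one. If it is injective, it is bijective on smooth functions of that mode. We call the star \emph{non-resonant} if $\Lambda$ is injective on every mode $m\ne0$. This means that no non-axisymmetric oscillation of the reference star is stationary in the corotating frame.

Take $\rho=\sum_{0<j<N}\lambda^j\rho_j$. The boundary value of $h\circ X$ is smooth in $\lambda$, and its Taylor coefficient of order $j$ is $\Lambda\rho_j+r_j$, where $r_j$ depends only on $g_\lambda$ and $\rho_1,\dots,\rho_{j-1}$. The function $r_j$ is smooth, because Theorem 3 holds for every $k$. By induction it has finitely many modes, because the whole construction commutes with the rotations. For a non-resonant star we may thus choose $\rho_j=-\Lambda^{-1}r_j$. This gives an exact flow in $g_\lambda$ with $h-h_*=O(\lambda^N)$ on its boundary.

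The residual can be transferred to the metric. Extend it to the interior and subtract it from $h$. This gives $h'=h+O(\lambda^N)$ in $H^k$, equal to $h_*$ on the boundary. With $n'=n(h')$, set
\be
 g'=-\Big(\frac h{h'}\Big)^2\underline u\otimes\underline u
 +\Big(\frac n{n'}\Big)^{2/3}\big(g_\lambda+\underline u\otimes\underline u\big),
 \qquad u'=\frac{h'}h\,u .
\ee
Then $u'$ is a unit vector for $g'$, and $V$, $\pi$, $\nu$ and $hz$ are unchanged. Equations (\ref{e:red}) and (\ref{e:first}) still hold, and the pressure now vanishes on the boundary. Hence:

\medskip\noindent\textbf{Theorem 4.} \emph{Under the above hypotheses, let the reference star be non-resonant. For all $N\geq1$, all $k\geq3$ and small $\lambda$, there is a $\xi$-invariant metric $g_\lambda+O(\lambda^N)$, the remainder being measured in $H^k$, that carries an exact uniformly spinning star with a free surface. This star has the parameters $(\omega_0,\bar\mu_0)$ and tends to the reference star as $\lambda\to0$.}
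\medskip

For a given $N$, the proof uses non-resonance for only finitely many $m$.

\section{Conclusions}

A second Killing vector is not needed to integrate the Euler equation of a spinning star. The closed streamlines supply a circle action, and averaging the Carter-Lichnerowicz equation over it gives the exact relation (\ref{e:main}). For uniform spin this is the first integral (\ref{e:first}), of which the synchronized and irrotational integrals are special cases. Theorems 1 and 2 apply to any star with periodic streamlines, self-gravitating or not, and whatever its surface density. They replace the approximation made in current initial data by the exact system (\ref{e:h})--(\ref{e:system}).

The existence results are narrower. They treat the metric as given, and they require (\ref{e:hyp}), which fails near a surface where the sound speed tends to zero. We have not proved that the remainder in Theorem 4 can be removed. Doing so would require inverting (\ref{e:Lambda}) for all $m$ at once, and we expect small divisors like those of three-dimensional gravity waves (Iooss \& Plotnikov 2009). Finally, a spin that is not aligned with the orbit rotates in the corotating frame. It breaks the symmetry under $\xi$ and lies outside the present treatment.

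\end{document}
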